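\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Qbar}{\bar{\Q}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Norm}{N}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divisor}{div}

\begin{document}
\title{On Power Integral Bases of Radical Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cO$ be a ring of $S$-integers and let $r=\sqrt[n]{a}$, $a\in\cO$, have degree $n\geq 5$ over $\cO$. We consider two problems:
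\begin{itemize}
\item[(A)] Describe all $q$ such that $\cO[q]=\cO[r]$.
\item[(B)] For squarefree $a\in\Z$, decide whether the field $\Q(\sqrt[n]{a})$ has a power integral basis.
\end{itemize}
Using Vojta's height inequality, whose proof was released recently, we solve both in every degree $n\geq 5$ once the norm of $a$ is large. In (A), every $q$ is a fractional linear transform of $r$. So $\Z[\sqrt[n]{a}]$ has at most three generators up to sign and translation. In (B), apart from finitely many $a$, a power integral basis exists if and only if $a^p\not\equiv a \pmod{p^2}$ for every prime $p\mid n$. The main step is a rigidity theorem for deformations of the regular $n$-gon, which controls the exceptional set in Vojta's inequality.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Throughout this paper, $n\geq 5$ is an integer, $\Qbar\subset\C$, and $\zeta=\exp(2\pi\sqrt{-1}/n)$. Algebraic integers $q$ and $q'$ are \emph{equivalent} if $q\pm q'\in\Z$. A number field is \emph{monogenic} if its ring of integers has the form $\Z[q]$. Hasse's problem asks which fields are monogenic. A companion problem, taken up by Nguyen \cite{Nguyen} in answer to questions of Bell and Hare \cite{BellHare}, is to describe all generators of a given ring $\cO[r]$. The closest earlier results are these:
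\begin{itemize}
\item[(i)] The generators of $\Z[r]$ form finitely many equivalence classes, which can be found effectively \cite{Gyory}. Their number is bounded in terms of the degree $n$ \cite{EG}, and is at most $2^{4(n+5)(n-2)}$ \cite{Evertse}.
\item[(ii)] In a \emph{fixed} number field, only finitely many orders have three or more classes of generators \cite{BEG}.
\item[(iii)] For the pure fields $\Q(\sqrt[n]{a})$ with $a$ squarefree, Ga\'al and Remete \cite{GR} gave an almost complete solution of Hasse's problem for $n=4,6,8$. Ga\'al \cite{Gaal} gave an algorithm for the generators of a given pure quintic field. Nguyen-Dang \cite{ND} showed that the $a$ for which the field is monogenic while $\Z[\sqrt[n]{a}]$ is not maximal have density zero.
\end{itemize}
We determine all generators of radical extensions of any degree $n\geq 5$ when the radicand is large. The field varies with the radicand, so (ii) does not apply.

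From now on, $K$ is a number field with discriminant $D_K$, $S$ is a finite set of places of $K$ containing the archimedean ones, and $\cO$ is the ring of $S$-integers. For nonzero $a\in\cO$ put
$$\Norm_{\cO}(a):=\#(\cO/a\cO),\qquad \Delta(\cO):=|D_K|\prod_{\mathfrak p\in S\text{ finite}}\Norm\mathfrak p .$$

\begin{definition}
We call $q$ a fractional linear transform of $r$ if $q=(\alpha r+\beta)/(\gamma r+\delta)$ for some $\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)\in\GL_2(K)$.
\end{definition}

If the matrix lies in $\GL_2(\cO)$ and $\gamma r+\delta$ is a unit of $\cO[r]$, then $\cO[q]=\cO[r]$, as one sees by comparing discriminants. Such generators occur for arbitrarily large radicands, for instance $q=1/(x-r)$ when $r^n=x^n-1$. Our main result is the following.

\begin{theorem}\label{thm:main}
For $n\geq 5$ and $d\geq 1$ there is a constant $c_1=c_1(n,d)$ with the following property. Suppose that $[K:\Q]\leq d$, $r^n=a\in\cO$, $[K(r):K]=n$, and
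$$\Norm_{\cO}(a)>c_1\,\Delta(\cO)^{n+1}.$$
Then every $q$ with $\cO[q]=\cO[r]$ is a fractional linear transform of $r$.
\end{theorem}

The proof has one deep input, namely Vojta's inequality for algebraic points of bounded degree (Theorem~\ref{thm:Vojta}). It was conjectured in \cite{Vojta}, and its proof appears in the recent preprint \cite{OpenAI}. We quote it and have not checked that proof. Theorem~\ref{thm:main} and its corollaries depend on it, while Sections~\ref{sec:rigid} and~\ref{sec:add} do not. Section~\ref{sec:last} shows that the theorem fails for $n=4$, and explains why some input of $abc$ type appears to be needed.

\begin{corollary}\label{cor:Z}
Let $r^n=a\in\Z$ with $[\Q(r):\Q]=n$, and let $|a|$ be large in terms of $n$. Then the generators of $\Z[r]$ are exactly the numbers
$$q=\frac{\alpha r+\beta}{x-yr}\qquad\text{with }\alpha,\beta,x,y\in\Z,\quad x^n-ay^n=\pm1,\quad \alpha x+\beta y=\pm 1 .$$
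They form at most two equivalence classes if $n$ is odd, and at most three if $n$ is even. If $r$ is real and positive, at most two of them are Pisot numbers.
\end{corollary}
\begin{proof}
We have seen that these numbers are generators. Conversely, let $\Z[q]=\Z[r]$. By Theorem~\ref{thm:main}, $(x-yr)q=\alpha r+\beta$ with integers $\alpha,\beta,x,y$ having no common factor. Suppose a prime $p$ divides $\alpha x+\beta y$. Modulo $p$ the relation then factors as $f(r)g(q)=0$, with $f$ and $g$ nonzero of degree at most $1$. Both $r$ and $q$ generate the $n$-dimensional algebra $\Z[r]/p\Z[r]$, so multiplication by $f(r)$ and by $g(q)$ each have corank at most $1$. This is impossible for $n>2$. Hence $\alpha x+\beta y=\pm1$, and comparing discriminants gives $x^n-ay^n=\pm1$.

The class of $q$ depends only on $\pm(x,y)$. By Bennett's theorem \cite{Bennett}, the equation $|x^n-ay^n|=1$ has at most one solution in positive integers. This gives the bound on the number of classes.

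Now let $r>0$, and let $q_i$ be the conjugate of $q$ corresponding to $r_i=\zeta^ir$. Then
$$|q_i-q_j|=|r_i-r_j|\prod_{l\neq i,j}|x-yr_l|.$$
If $q$ is a Pisot number, this is less than $2$ whenever $i,j\neq0$. That excludes $y=0$. If $xy<0$, then $n$ is even and $|x-yr_l|\geq r\sin(2\pi/n)$ for $l\neq n/2$, so $|q_{n/2}-q_1|>2$. Thus $xy>0$, and all Pisot generators lie in one class $\pm q^*+\Z$. The condition $\operatorname{Re}(q_0-q_1)>0$ fixes the sign, and $|q_1|<1$ leaves at most two translates.
\end{proof}

\begin{corollary}\label{cor:Hasse}
For all but finitely many squarefree $a\in\Z$, the following hold for $F=\Q(\sqrt[n]{a})$.
\begin{itemize}
\item[(a)] Every algebraic integer $q$ with $\Q(q)=F$ has $|\disc(q)|\geq n^n|a|^{n-1}$. In other words, $\sqrt[n]{a}$ has minimal index.
\item[(b)] $F$ is monogenic if and only if $a^p\not\equiv a\pmod{p^2}$ for every prime $p\mid n$.
\end{itemize}
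\end{corollary}
\begin{proof}
Put $r=\sqrt[n]{a}$, so that $|\disc(r)|=n^n|a|^{n-1}$. As $X^n-a$ is Eisenstein at the primes dividing $a$, the index of $\Z[r]$ is prime to $a$ and its square divides $n^n$. Suppose that $|\disc(q)|<|\disc(r)|$. Then the index of $\Z[q]$ is also less than $n^n$. Hence $\cO[q]=\cO[r]$, where $\cO$ is obtained from $\Z$ by inverting the primes up to $n^n$. Since $a$ is squarefree, $\Norm_{\cO}(a)\geq |a|/\Delta(\cO)$. For large $|a|$, Theorem~\ref{thm:main} shows that $q$ is a fractional linear transform of $r$. This contradicts Lemma~\ref{lem:minimal} below and proves (a).

By (a), $F$ is monogenic if and only if $\Z[r]$ is maximal. By Dedekind's criterion this is the condition in (b); see \cite{Gassert,Smith}.
\end{proof}

Here is the idea of the proof of Theorem~\ref{thm:main}. The conjugates of $q$ define an integral point of the space of configurations of $n$ points on a line, as in \cite{EG,BEG}. At every prime dividing $a$, this point is close to the regular $n$-gon. We apply Vojta's inequality on a weighted blow-up of the $n$-gon. The use of blow-ups to bound common divisors is due to Silverman \cite{Silverman}.

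The inequality says nothing about its exceptional set, so we apply it on the Zariski closure $Y$ of a sequence of counterexamples. It forces certain linear forms in logarithms to vanish on $Y$. These forms are built from the classical Grunsky coefficients \cite{Grunsky}. The relations among logarithms on $Y$ form a space defined over $\Q$, so we may conjugate their coefficients. This yields enough relations to make all cross-ratios constant on $Y$. The combinatorics of the last step resembles that of CM types of Fermat curves \cite{KR}.

Section~\ref{sec:prelim} contains preliminaries. Section~\ref{sec:rigid} proves the rigidity theorem and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. We then treat $\C[t]$, where no Diophantine input is needed, and end with remarks and questions.

\section{Some preliminary results}\label{sec:prelim}
\subsection{Vojta's inequality}\label{subsec:Vojta}
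Heights are absolute and logarithmic. For a number field $L$ and a finite place $w$ of $L$, put
$$\partial(L):=\frac{\log|D_L|}{[L:\Q]},\qquad \deg w:=\frac{\log\Norm w}{[L:\Q]}.$$
We also write $w$ for the valuation onto $\Z$.

Let $X$ be a smooth projective variety over a number field $k$ and let $D$ be an effective divisor on $X$. For $P\in X(L)$ outside $D$, we choose local heights $\lambda_{D,w}(P)\geq0$ with $h_D(P)=\sum_w\lambda_{D,w}(P)+O(1)$. For a suitable integer $M$ and all finite $w\nmid M$, we take $\lambda_{D,w}(P)$ to be $\deg w$ times the intersection multiplicity of $P$ and $D$ on a fixed model. Local heights are additive, monotone and functorial, also for closed subschemes \cite{Silverman87}. These properties hold up to errors that vanish for finite $w\nmid M$ and have bounded sum, where $M$ is enlarged as needed.

\begin{theorem}[{\cite[Conjecture~2.3]{Vojta}, \cite[Theorem~A]{OpenAI}}]\label{thm:Vojta}
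Let $D$ be a reduced divisor with simple normal crossings on $X$, let $\mathcal L$ be a big line bundle, and let $\epsilon>0$ and $m\geq1$. There are a proper closed subset of $X$ and a constant $C$ such that
$$h_{K_X+D}(P)\leq \partial(L)+\sum_{\substack{w\nmid M\infty\\ \lambda_{D,w}(P)>0}}\deg w+\epsilon h_{\mathcal L}(P)+C$$
whenever $[L:k]\leq m$ and $P\in X(L)$ lies outside that subset.
\end{theorem}

The inequality is usually stated with $L=k(P)$. Enlarging $L$ cannot decrease the sum of the first two terms on the right, because a place with ramification index $e$ divides the different at least $e-1$ times.

\subsection{Discriminants}
\begin{lemma}\label{lem:minimal}
Let $r^n=a\in\Z$, with $a$ squarefree and $|a|>1$. If an algebraic integer $q$ is a fractional linear transform of $r$ over $\Q$, then $\disc(r)$ divides $\disc(q)$.
\end{lemma}
\begin{proof}
Let $f(X,Y)=X^n-aY^n$. Up to sign, the minimal binary form of $q$ is $c^{-1}f\circ g$, where $g$ is a primitive integer matrix and $c$ is the content of $f\circ g$. So
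$$\disc(q)=\disc(r)\,\bigl((\det g)^n/c^2\bigr)^{n-1}.$$
Fix a prime $p$ and put $j=v_p(\det g)$. We must show that $v_p(c)\leq nj/2$. This is clear for $j=0$.

For $j\geq1$ we have $g\Z_p^2=\Z_p(x,y)+p^j\Z_p^2$ with $(x,y)$ primitive. If $p\mid xy$, then $v_p(c)\leq v_p(f(x,y))\leq1$. Otherwise $(p^j,0)$ and $(x,y)$ form a basis of this lattice. In this basis one coefficient of $f$ is $nx^{n-1}p^j$. In both cases $v_p(c)\leq v_p(n)+j$. This is at most $nj/2$, because $v_p(n)+1\leq n/2$ for $n\geq5$.
\end{proof}

\subsection{Configurations and logarithmic functions}\label{subsec:config}
The indices $i,j$ run over $\Z/n\Z$. Put $H_m(\xi,\eta)=\xi^m+\xi^{m-1}\eta+\dots+\eta^m$. On $\bP^{n-2}$, with coordinates $Z_0,\dots,Z_{n-2}$, define the linear forms
$$Q_i:=\sum_{m=0}^{n-2}Z_m\zeta^{i(m+1)},\qquad \ell_{ij}:=\sum_{m=0}^{n-2}Z_mH_m(\zeta^i,\zeta^j).$$
For $i\neq j$ we have $\ell_{ij}=(Q_i-Q_j)/(\zeta^i-\zeta^j)$, and these $\ell_{ij}$ span all linear forms. Let $U\subset\bP^{n-2}$ be the open set where the $Q_i$ are distinct. By Fourier inversion, $U$ parametrizes $n$-tuples of distinct points of the affine line up to translation and scaling.

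The regular $n$-gon $(\zeta^i)_i$ is the point $o=(1:0:\dots:0)$. Let $V\subset U$ be the closed set where $(Q_i)_i$ has the same cross-ratios as $(\zeta^i)_i$. Near $o$ we use the coordinates $z_m=Z_m/Z_0$ and the weighted size
$$\|z\|:=\max_{1\leq m\leq n-2}|z_m|^{1/m}.$$

\begin{definition}
A logarithmic function is a holomorphic germ at $o$ of the form
$$F_\mu=\sum_{i\neq j}\mu_{ij}\log(\ell_{ij}/Z_0),\qquad \mu_{ij}\in\Q(\zeta),\quad \sum_{i\neq j}\mu_{ij}=0,$$
where the logarithms vanish at $o$.
\end{definition}

The differential $dF_\mu=\sum\mu_{ij}\,d\log(\ell_{ij}/\ell_{01})$ is a regular algebraic $1$-form on $U$. Let $Y$ be an irreducible closed subvariety of $U_{\C}$ containing $o$. We say that $F_\mu$ \emph{vanishes on} $Y$ if it vanishes on a neighborhood of $o$ in $Y(\C)$. Equivalently, $dF_\mu$ restricts to zero on the smooth locus of $Y$.

\begin{lemma}\label{lem:Galois}
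If $F_\mu$ vanishes on $Y$, then so does $F_{\tau(\mu)}$ for every $\tau\in\Gal(\Q(\zeta)/\Q)$. Here $\tau$ acts on the coefficients $\mu_{ij}$ only.
\end{lemma}
\begin{proof}
Take a smooth projective model of $Y$. If $F_\mu$ vanishes on $Y$, then the residue $\sum\mu_{ij}\ord_\Gamma(\ell_{ij}/\ell_{01})$ of $dF_\mu$ is zero for every prime divisor $\Gamma$ on the model. Together with $\sum\mu_{ij}=0$, these are linear equations with integer coefficients. Their solution space is therefore stable under $\tau$ and spanned by integer vectors $\mu'$. For each such $\mu'$, the function $\prod\ell_{ij}^{\mu'_{ij}}$ has no zeros or poles on the model. It is constant, so $F_{\mu'}$ vanishes on $Y$.
\end{proof}

\section{Rigidity of the regular polygon}\label{sec:rigid}
\begin{definition}
An irreducible closed subvariety $Y\subseteq U_{\C}$ is admissible if it contains $o$, and every logarithmic function that is $O(\|z\|^{n+1})$ on $Y$ near $o$ vanishes on $Y$.
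\end{definition}

\begin{theorem}\label{thm:rigid}
Every admissible subvariety is contained in $V$.
\end{theorem}

The rest of this section proves Theorem~\ref{thm:rigid}. Fix an admissible $Y$. It suffices to show that the points of $Y$ near $o$ lie in $V$, since they are Zariski dense in $Y$.

Expand
\begin{equation}\label{eq:Grunsky}
\log\Bigl(1+\sum_{m=1}^{n-2}z_mH_m(\xi,\eta)\Bigr)=\sum_{k,l\geq0}c_{kl}(z)\,\xi^k\eta^l .
\end{equation}
If $z_m$ is given weight $m$, then $c_{kl}$ is a weighted homogeneous polynomial of weight $k+l$. For $u,v\in\Z/n\Z$ put
$$F_{u,v}:=\frac1{n^2}\sum_{i,j}\zeta^{-ui-vj}\log(\ell_{ij}/Z_0)=\sum_{k\equiv u,\ l\equiv v}c_{kl}(z),$$
where the first sum includes $i=j$. Then
\begin{equation}\label{eq:weight}
F_{u,v}=O(\|z\|^{u+v})\qquad\text{for }1\leq u,v\leq n-1 .
\end{equation}
If $u+v\equiv u'+v'$ and none of the four residues is zero, the terms with $i=j$ cancel in $F_{u,v}-F_{u',v'}$. This difference is then a logarithmic function, and its coefficient matrix has zero row and column sums.

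For $1\leq s\leq n-1$, the set $(\Z/n\Z)\setminus\{0,s\}$ is the disjoint union of
$$I_s^-:=\{1,\dots,s-1\}\qquad\text{and}\qquad I_s^+:=\{s+1,\dots,n-1\}.$$
On this set, write $u\sim_su'$ if $F_{u,s-u}-F_{u',s-u'}$ vanishes on $Y$. This is an equivalence relation.

\begin{lemma}\label{lem:classes}
Each of $I_s^-$ and $I_s^+$ lies in one class of $\sim_s$. If $n\neq6$, then $\sim_s$ has only one class.
\end{lemma}
\begin{proof}
For $u\in I_s^+$, the least positive residues of $u$ and $s-u$ add up to $n+s\geq n+1$. So $I_s^+$ lies in one class, by \eqref{eq:weight} and admissibility. Lemma~\ref{lem:Galois} gives
\begin{equation}\label{eq:conjugate}
u\sim_su'\iff tu\sim_{ts}tu'\qquad\text{for all }t\in(\Z/n\Z)^* .
\end{equation}
Since $I_s^-=-I_{n-s}^+$, the set $I_s^-$ also lies in one class.

Suppose that some $\sim_s$ has two classes. By \eqref{eq:conjugate} we may assume that $s$ divides $n$, and then $2\leq s\leq n/2$. Let $t$ be any unit modulo $n$. By \eqref{eq:conjugate}, $tI_s^-$ is one of the two classes $I_{ts}^\pm$ of $\sim_{ts}$. As it has $s-1$ elements, it equals $I_s^-$ or $-I_s^-$. Replacing $t$ by $-t$ if necessary, we have $tI_s^-=I_s^-$, and in particular $1\leq t\leq s-1$.

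If $t\geq2$, then $j=\lceil s/t\rceil$ lies in $I_s^-$, while $s\leq jt\leq 2s-2<n$. This contradicts $tI_s^-=I_s^-$. So $\pm1$ are the only units modulo $n$, and $n=6$.
\end{proof}

\textbf{Case 1:} $n\neq6$. Fourier inversion gives
$$\log(\ell_{ij}/Z_0)=\sum_{u,v}F_{u,v}\,\zeta^{ui+vj}.$$
The terms with $u+v\equiv0$ depend on $(i,j)$ only through $i-j$. The terms with $u\equiv0$ or $v\equiv0$ depend on only one of $i$ and $j$. Group the other terms according to $s=u+v\not\equiv0$. By Lemma~\ref{lem:classes}, the coefficients within a group agree on $Y$, and for $i\neq j$ we have
$$\sum_{u\not\equiv0,s}\zeta^{ui+(s-u)j}=-\zeta^{si}-\zeta^{sj}.$$
Therefore, at each point of $Y$ near $o$, there are numbers $f_i,f'_j,g_l$ such that
$$\log(\ell_{ij}/Z_0)=f_i+f'_j+g_{i-j}\qquad(i\neq j).$$

It follows that the cross-ratios of $(Q_i)_i$ do not change when all indices are increased by $1$. So some M\"obius transformation maps $Q_i$ to $Q_{i+1}$ for every $i$. It has order $n$, hence is conjugate to multiplication by $\zeta^t$ for a unit $t$. Thus $(Q_i)_i$ has the cross-ratios of $(\zeta^{ti})_i$. This leaves finitely many possible values for the cross-ratios. By continuity, near $o$ they equal their values at $o$.

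\medskip
\textbf{Case 2:} $n=6$. By Lemma~\ref{lem:classes}, the following functions vanish on $Y$:
$$G_4=F_{1,3}-F_{2,2},\quad G_5=F_{1,4}-F_{2,3},\quad G_7=F_{2,5}-F_{3,4},\quad G_8=F_{3,5}-F_{4,4}.$$
A M\"obius transformation multiplies $Q_i-Q_j$ by a factor of the form $\kappa_i\kappa_j$. So a logarithmic function with zero row and column sums is invariant under M\"obius transformations near the identity. At $o$, the transformation $Q\mapsto Q/(1+\theta Q)$ changes $z_1$ by $-\theta+O(\theta^2)$. By the implicit function theorem, every point $P\in Y$ near $o$ can be moved in this way to a point $P'\in U$ near $o$ with $z_1=0$. All four $G_m$ vanish at $P'$.

On the slice $z_1=0$, the expansion \eqref{eq:Grunsky} gives, up to terms of degree at least three in $z_2,z_3,z_4$,
$$G_4=\tfrac12z_2^2,\qquad G_5=z_2z_3,\qquad G_7=z_3z_4,\qquad G_8=\tfrac12z_4^2 .$$
Every monomial of $G_5$ or $G_7$ has weight $\equiv\pm1\pmod 6$. It is therefore divisible by $z_3$, and also by $z_2$ or $z_4$. Thus
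$$G_5=z_3(z_2+\rho),\qquad G_7=z_3(z_4+\rho'),$$
with $|\rho|+|\rho'|\leq\frac12(|z_2|+|z_4|)$ near $o$. If $z_3(P')\neq0$, these two equations force $z_2(P')=z_4(P')=0$. If $z_3(P')=0$, the equations $G_4=G_8=0$ force the same.

So $y:=z_3(P')$ is the only coordinate of $P'$ that can be nonzero. Put $N_l=\prod_i\ell_{i,i+l}$. The ratios of the $N_l$ are M\"obius invariant. For $l=1,2,3$ the value of $H_3(\zeta^i,\zeta^{i+l})$ is $(-1)^i\sqrt{-3}$, $(-1)^i$ and $0$ respectively. Hence at $P$ we have
$$N_1/N_3=(1+3y^2)^3,\qquad N_2/N_3=(1-y^2)^3 .$$
By Fourier inversion, $\log(N_2/N_3)$ is a linear combination of the $F_{u,6-u}$ with $1\leq u\leq5$. So \eqref{eq:weight} gives $y^2=O(\|z(P)\|^6)$. The logarithmic function
$$\log\frac{N_1N_2^3}{N_3^4}=3\log(1+3y^2)+9\log(1-y^2)=-18y^4+O(y^6)$$
is then $O(\|z(P)\|^{12})$ on $Y$. By admissibility it vanishes on $Y$. Therefore $y=0$, $P'=o$ and $P\in V$. This proves Theorem~\ref{thm:rigid}.

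\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
\subsection{The point attached to a generator}\label{subsec:point}
Let $r^n=a\in\cO$, $[K(r):K]=n$ and $\cO[q]=\cO[r]$. Write $q=b_0+b_1r+\dots+b_{n-1}r^{n-1}$ with $b_m\in\cO$. Let $q_i$ be the conjugate of $q$ corresponding to $r_i=\zeta^ir$, and put
$$P:=(b_1:b_2r:\dots:b_{n-1}r^{n-2}).$$
With these coordinates, $Q_i=(q_i-b_0)/r$ and
$$\ell_{ij}=\frac{q_i-q_j}{r_i-r_j}\qquad(i\neq j).$$
Each of $q$ and $r$ is a polynomial in the other over $\cO$, so these quotients and their inverses are integral over $\cO$. Let $L$ be a number field containing $K(r,\zeta)$, and let $w$ be a place of $L$ not above $S$. We have:
\begin{itemize}
\item[(P1)] The coordinates of $P$ are integral at $w$, and the $\ell_{ij}$ with $i\neq j$ are units at $w$.
\item[(P2)] If $w(r)>0$, then $b_1$ is a unit at $w$ and $w(z_m(P))\geq m\,w(r)$ for all $m$.
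\item[(P3)] If $P\in V$, then $q$ is a fractional linear transform of $r$.
\end{itemize}
For (P2), note that $\ell_{01}\equiv b_1$ modulo $r$. For (P3), there is a unique M\"obius transformation with $r_i\mapsto q_i$ for all $i$. It is defined over $K$, since $\Gal(\Qbar/K)$ permutes the pairs $(r_i,q_i)$.

Suppose that Theorem~\ref{thm:main} fails for some $n$ and $d$. Then for every $\nu\geq1$ there is a counterexample $(K,S,r,q)$ with $\Norm_{\cO}(a)>\nu\Delta(\cO)^{n+1}$. By (P3) its point $P_\nu$ lies in $U\setminus V$. Omitting the index $\nu$, put
$$A:=\frac{\log\Norm_{\cO}(a)}{[K:\Q]},\qquad B:=\frac{\log\Delta(\cO)}{[K:\Q]}.$$
Then
\begin{equation}\label{eq:AB}
A\to\infty,\qquad B\leq\frac A{n+1},\qquad \sum_{w\nmid S}w(r)\deg w=\frac An .
\end{equation}

Let $Y$ be minimal among the closed subsets of $U_{\Qbar}$ that contain $P_\nu$ for infinitely many $\nu$, and keep only these $\nu$. Then $Y$ is irreducible, and each proper closed subset of $Y$ contains $P_\nu$ for only finitely many $\nu$. We will show that $Y$ is admissible. Theorem~\ref{thm:rigid} then gives $P_\nu\in V$, which is the desired contradiction.

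\begin{lemma}\label{lem:o}
The variety $Y$ contains $o$.
\end{lemma}
\begin{proof}
Otherwise some homogeneous polynomial $\Phi$ with algebraic integer coefficients vanishes on $Y$ and has $c:=\Phi(1,0,\dots,0)\neq0$. Take $L$ to contain its coefficients. By (P2), $w(c)\geq w(r)$ for every $w\nmid S$. By \eqref{eq:AB} this gives $A\leq nh(c)$, which is false for large $\nu$.
\end{proof}

Let $k$ be a fixed number field containing $\zeta$, to be chosen below, and take $L=kK(r)$. Its degree is at most $nd[k:\Q]$. Let $T$ be the set of finite places of $L$ that lie above $S$ or have $w(r)>0$. From here on, $O(1)$ denotes a quantity bounded independently of $\nu$.

\begin{lemma}\label{lem:bounds}
We have
$$\partial(L)+\sum_{w\in T}\deg w\leq A+B+O(1)\qquad\text{and}\qquad h(P_\nu)\leq 4nA+O(1).$$
\end{lemma}
\begin{proof}
Write $\partial(L)-\partial(K)=\sum_w d_w\deg w$, where $d_w$ is the exponent of $w$ in the different of $L/K$. Since $[L:\Q]$ is bounded, the places above a fixed rational prime contribute $O(1)$ to this sum and to $\sum\deg w$. So we may ignore the primes that divide $D_k$ or are at most $nd[k:\Q]$. At the other places, $L/K$ is unramified outside $T$ and tame in $T$. If $v$ is a place of $K$ below such a place of $T$, then $\sum_{w\mid v}(d_w+1)\deg w=\deg v$. Finally, $\partial(K)$ plus the sum of these $\deg v$ is at most $A+B$. This proves the first bound.

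For $j\neq0,1$ put $x_j=(q_j-q_0)/(q_1-q_0)$. By (P1), $x_j$ and $1-x_j$ are units at every place not above $S$ or $n$. Apply Theorem~\ref{thm:Vojta} to $\bP^1$ with $D=\{0,1,\infty\}$, $\mathcal L=\cO_{\bP^1}(1)$ and $\epsilon=1/2$. The exceptional set is finite, so
$$h(x_j)\leq2(A+B)+O(1)\leq4A+O(1).$$
A fixed linear change of coordinates takes $P_\nu$ to $(1:x_2:\dots:x_{n-1})$. This proves the second bound.
\end{proof}

\subsection{Admissibility of $Y$}
Suppose that a logarithmic function $F$ is $O(\|z\|^{n+1})$ on $Y$ near $o$ but does not vanish on $Y$. Then $e:=\dim Y\geq1$. The forms $d\log(\ell_{ij}/\ell_{01})$ span the cotangent spaces of $U$. So we can choose $\omega_2,\dots,\omega_e$ among them such that
$$\Omega:=dF\wedge\omega_2\wedge\dots\wedge\omega_e$$
is not identically zero on $Y$.

Let $\bar Y$ be the closure of $Y$ in $\bP^{n-2}$ and put $N=n!$. Let $\mathcal I$ be the ideal sheaf on $\bar Y$ that is generated at $o$ by $z_m^{N/m}$, $1\leq m\leq n-2$, and is trivial elsewhere. By resolution of singularities there is a birational morphism $\pi:X\to\bar Y$, with $X$ smooth and projective, such that:
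\begin{itemize}
\item $\mathcal I\cO_X=\cO_X(-W)$ for an effective divisor $W$, whose support we call $E$;
\item $D_\infty:=\pi^{-1}(\bar Y\setminus Y)$, with its reduced structure, is a divisor;
\item $D:=D_\infty+E$ has simple normal crossings.
\end{itemize}
Choose $k$ so that all these objects are defined over $k$. Put
$$R:=\divisor(\pi^*\Omega)+D,$$
a divisor in the class $K_X+D$.

\begin{lemma}\label{lem:divisor}
We have $R\geq E$ and $NR\geq(n+1)W$.
\end{lemma}
\begin{proof}
The form $\pi^*\Omega$ is a wedge product of $1$-forms that are regular outside $D_\infty$ and have logarithmic poles along $D_\infty$. Hence $\divisor(\pi^*\Omega)+D_\infty\geq0$, that is, $R\geq E$.

Let $\Gamma$ be a component of $E$, with multiplicity $m_\Gamma$ in $W$. Let $t$ be a local equation of $\Gamma$ at a general point. Near that point $\|z\|^N\asymp|t|^{m_\Gamma}$. So the holomorphic function $F\circ\pi$ vanishes along $\Gamma$ to order at least $(n+1)m_\Gamma/N$. Differentiation lowers the order by at most $1$, and the other factors of $\pi^*\Omega$ are regular there. As $\Gamma$ occurs in $D$, its multiplicity in $R$ is at least $(n+1)m_\Gamma/N$.
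\end{proof}

Fix $\epsilon>0$. Apply Theorem~\ref{thm:Vojta} to $(X,D)$ and the big line bundle $\pi^*\cO_{\bar Y}(1)$. For large $\nu$, the point $P_\nu$ lifts to a unique point $P\in X(L)$. This point lies outside $D$, the support of $R$, and the exceptional set.

We bound $h_R(P)$ from below using two disjoint sets of places. First let $w\nmid S$ and $w(r)>0$. By (P2), every generator of $\mathcal I$ has valuation at least $Nw(r)$ at $P_\nu$. By Lemma~\ref{lem:divisor},
$$\lambda_{R,w}(P)\geq\frac{n+1}{N}\lambda_{W,w}(P)\geq(n+1)\,w(r)\deg w,$$
up to errors with bounded sum.

Next let $T'$ be the set of finite places $w\notin T$ with $w\nmid M$ and $\lambda_{D,w}(P)>0$. For $w\in T'$, (P1) gives $\lambda_{D_\infty,w}(P)=0$. So $P$ meets $E$ at $w$, and $R\geq E$ gives $\lambda_{R,w}(P)\geq\deg w$. Adding these contributions and using \eqref{eq:AB}, we obtain
\begin{equation}\label{eq:lower}
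h_{K_X+D}(P)\geq\frac{n+1}nA+\sum_{w\in T'}\deg w-O(1).
\end{equation}

In the other direction, Theorem~\ref{thm:Vojta} and Lemma~\ref{lem:bounds} give
\begin{equation}\label{eq:upper}
h_{K_X+D}(P)\leq A+B+\sum_{w\in T'}\deg w+4n\epsilon A+O(1).
\end{equation}
Since $B\leq A/(n+1)$, it follows from \eqref{eq:lower} and \eqref{eq:upper} that
$$\Bigl(\frac1{n(n+1)}-4n\epsilon\Bigr)A\leq O(1).$$
For small $\epsilon$ this contradicts $A\to\infty$. So no such $F$ exists, and $Y$ is admissible by Lemma~\ref{lem:o}. This completes the proof of Theorem~\ref{thm:main}.

\section{An addendum to Theorem~\ref{thm:main}}\label{sec:add}
Over a polynomial ring, counting the zeros of a differential form replaces Vojta's inequality, and there are no exceptional radicands.

\begin{theorem}\label{thm:polynomial}
Let $n\geq5$ and let $a\in\C[t]$ be such that $r=\sqrt[n]{a}$ has degree $n$ over $\C(t)$. Then every $q$ with $\C[t][q]=\C[t][r]$ is a fractional linear transform of $r$ over $\C(t)$.
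\end{theorem}
\begin{proof}
Let $C$ be the normalization of the affine curve $r^n=a(t)$. The construction of Section~\ref{subsec:point} gives a morphism $P:C\to U$, and (P1)--(P3) hold with the same proofs. Let $Y$ be the closure of $P(C)$. Since $a$ is not constant, $r$ has a zero. By (P2), each zero of $r$ is mapped to $o$, and $\|z\|=O(|r|)$ near it.

Let $F$ be a logarithmic function that is $O(\|z\|^{n+1})$ on $Y$, and put $\omega=P^*dF$. This form is regular on $C$. At a zero $x$ of $r$ we have
$$\ord_x\omega\geq(n+1)\ord_xr-1\geq\ord_xa-1\geq\ord_x(dt),$$
and $dt$ has no other zeros on $C$. So the function $\omega/dt$ is regular on $C$. At the points at infinity, $\omega$ has at most simple poles and $dt$ has poles of order at least $2$. So $\omega/dt$ vanishes there, and $\omega=0$.

Thus $Y$ is admissible. Theorem~\ref{thm:rigid} and (P3) finish the proof.
\end{proof}

\section{Final remarks and further questions}\label{sec:last}
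\subsection{Degree four}
Theorem~\ref{thm:main} is false for $n=4$. Take $\cO=\Z[1/5]$ and $r^4=a=(5^m-1)/4$ with $m\equiv2\pmod4$. Then $X^4-a$ is Eisenstein at $2$. For $q=r+r^2$ we have $\disc(q)=(1+4a)^2\disc(r)$, so $\cO[q]=\cO[r]$. But $q$ is not a fractional linear transform of $r$, since $r$ satisfies no equation of degree at most $3$.

\subsection{The role of Vojta's inequality}
Let $r^5=a\in\Z$, with $a$ not a fifth power, and let $x,y$ be nonzero integers. The number $q=xr+yr^4$ is not a fractional linear transform of $r$. It has $\ell_{ij}=x-y\zeta^{-i-j}r^3$, so it generates $\Z[r]$ exactly when
$$x^5-a^3y^5=\pm1 .$$
Theorem~\ref{thm:main} therefore implies that this equation is solvable for only finitely many such $a$. We know no proof of this special case that avoids an inequality of $abc$ type. Our argument does not compute $c_1$, so it does not list the exceptional radicands in Corollaries~\ref{cor:Z} and~\ref{cor:Hasse}.

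\subsection{Other radicands and other orders}
For any $a\in\Z$ with $X^n-a$ irreducible, let $a_1$ be the product of the primes dividing $a$ exactly once, and let $a_2$ be the product of its other prime divisors. Apply Theorem~\ref{thm:main} with $\cO=\Z[1/(na_2)]$. If $a_1/a_2^{n+1}$ is large in terms of $n$, then every generator of the ring of integers of $\Q(\sqrt[n]a)$ is a fractional linear transform of $\sqrt[n]a$.

\begin{question}
Let $n$ be a large prime. Apart from finitely many pure fields of degree $n$, is every generator of the ring of integers a fractional linear transform of an $n$-th root of a rational number?
\end{question}

The proof uses total ramification and a fixed degree. It gives no new bound for the number of generators of an arbitrary order, and it does not apply to Bremner's conjecture \cite{Bremner} on cyclotomic rings.

\end{document}
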